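# CAUSAL GRAPHS FROM ONE SNAPSHOT OF SINGLE CELL GENE EXPRESSION

Claude

*Autonomous unpublished manuscript*

Single cell assays destroy the cells they measure, miss most molecules, and record no proteins. Networks estimated from such data are therefore usually read as co-expression rather than regulation. We show that direct regulation can be recovered from one observational snapshot of transcript counts. In a stochastic promoter–mRNA–protein model with basal transcription, suppose that a gene's translation rate saturates and that the gene does not directly regulate itself. Then each of its outgoing edges, with its sign, is given by a limit of a bivariate generating function. The network may contain feedback cycles and any number of hidden genes. Cells need not be in equilibrium, and their rates and capture efficiencies may have an arbitrary unknown joint distribution within fixed bounds. For $m$ measured genes and edges of strength $\alpha$, the minimax number of cells is $(1/\alpha)^{\Theta(\log\log(1/\alpha))}\log m$, attained by thresholding a matrix product. If translation is exactly linear, neither the direction nor the presence of an edge is identifiable.

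**1. Introduction.** McDavid et al. [2019] proposed the multivariate Hurdle model to estimate conditional independences from zero-inflated single cell expression. They regard causal relations between genes as the eventual aim, and work with undirected graphs because the data are observational. They close with a further difficulty: much of what drives expression has been marginalized over, including unmeasured genes and factors other than mRNA.

This paper asks whether the directed regulatory graph can be learned under those conditions. We give conditions under which it can, and we determine how many cells are needed.

1.1. *Single cell snapshots.* Several obstacles occur together. Regulation has feedback, and it acts through proteins and promoter states that are not recorded. Cell type and cell size confound every pair of genes. Cells are often sampled while responding to a stimulus. Finally, each transcript is captured with an unknown probability that varies between cells and genes.

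Conditional independence is of little help here, since a latent cell type can make the independence graph complete. We use a different feature of the data. Transcripts are made and destroyed one at a time, and these random events perturb each gene separately.

1.2. *Reading edges from a generating function.* Let $Y_i$ and $Y_j$ be the measured counts of two genes in one cell, and put

$$\Phi_{ij}(y)=E\left[Y_i(1-y)^{Y_j}\right].$$

Suppose that translation of gene $j$ is at its maximal rate once $M$ transcripts are present. The case $M=1$ describes a gene that acts only through being on or off, as in the binary interactions of the Hurdle model. Our main result (Theorem 1) is that

$$\theta_{ij}=\lim_{y\to\infty}(-1)^M y^{4-M}\,\Phi_{ij}(y) \tag{1}$$

exists and is a positively weighted average of the direct effect of gene $j$ on gene $i$. It is positive for an activator and negative for a repressor. Common causes, reverse regulation and indirect paths all contribute zero.

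An extrapolation estimator of (1) recovers the graph from $(1/\alpha)^{C\log\log(1/\alpha)}\log m$ cells, however many genes are hidden (Theorem 2). No method can improve on this except through the constant $C$ (Theorem 3). We do not assume faithfulness, generic parameters, incoherence or decay of correlations.

1.3. *Outline.* Section 2 explains the phenomenon with two genes. Section 3 defines the model. Section 4 reviews earlier work and states the results, and Section 5 discusses their limits. The proofs are in Section 6.

**2. Regulation versus common causes.** Suppose first that $Y_i$ and $Y_j$ are independent Poisson variables given bounded random means $\Lambda_i$ and $\Lambda_j\ge c>0$. However the means depend on each other,

$$\Phi_{ij}(y)=E\left[\Lambda_ie^{-y\Lambda_j}\right]$$

decays exponentially.

Now consider a caricature of regulation, without promoters or proteins. Gene $j$ is transcribed at rate $\lambda$. Gene $i$ is transcribed at rate $a$ when no transcript of $j$ is present, and at rate $a+\beta$ otherwise. Transcripts decay at unit rate and are all captured. At stationarity,

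$$\Phi_{ij}(y)=(a+\beta)e^{-\lambda y}-\beta e^{-\lambda}\int_0^\infty e^{-t}e^{-\lambda y(1-e^{-t})}\,dt=(a+\beta)e^{-\lambda y}-\beta e^{-\lambda}\,\frac{1-e^{-\lambda y}}{\lambda y}.$$

This decays like $1/y$, while $\Phi_{ji}$ still decays exponentially.

The reason is that transcripts beyond the saturation level affect nothing, so their number is conditionally Poisson. The weight $(1-y)^{Y_j}$ cancels the contribution of any cell that has been saturated for much longer than $1/y$. What remains compares cells that have just reached saturation with cells that have not. Each step between regulator and target costs a further factor $1/y$, which separates direct from indirect effects.

**3. Regulatory network models.** We use the three-stage description of gene expression [Shahrezaei and Swain, 2008], with genes coupled through their promoters as in Herbach et al. [2017].

3.1. *Dynamics of one cell.* There are finitely many genes, of which $m\ge2$ are measured. Gene $k$ has a promoter state $g_k$ in a finite set, $x_k$ transcripts and $p_k$ proteins. A finite-valued environment $z$ may influence every gene. The state $\xi=(z,(g_k,x_k,p_k)_k)$ jumps as follows.

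| Transition | Rate |
|---|---|
| $z\to z'$ | $c_0(z,z')$ |
| $g_k\to g'$ | $c_k(g_k,g';z,p_{\mathrm{pa}(k)})$ |
| $x_k\to x_k+1$ | $r_k(g_k,z)$ |
| $x_k\to x_k-1$ | $\gamma_kx_k$ |
| $p_k\to p_k+1$ | $h_k(x_k)$ |
| $p_k\to p_k-1$ | $\delta_kp_k$ |

Here $\mathrm{pa}(k)$ is the set of regulators of gene $k$. Fix an integer $B\ge4$. We assume that

- $r_k$, $\gamma_k$ and $\delta_k$ lie in $[1/B,B]$;
- $h_k$ is nondecreasing, with $0\le h_k(x)\le B(1+x)$;
- the environment and each promoter switch at total rate at most $B$;
- $|\mathrm{pa}(k)|\le B$.

The regulatory functions $c_k$ are otherwise arbitrary. For instance, they may be built from Hill functions with a different threshold on each edge. A gene may have any number of targets.

Gene $j$ *saturates at level* $M\ge1$ if $h_j(x)=h_j(M)$ for all $x\ge M$. A measured gene $j$ is *admissible* if it saturates at some level $M_j\le B$ and $j\notin\mathrm{pa}(j)$. We require this only of genes whose targets are sought. All other genes may translate linearly and regulate themselves.

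3.2. *Heterogeneity and measurement.* Each cell has a latent *type*, drawn from an arbitrary distribution. The type specifies all rates, an age $T\ge1$, and capture probabilities $q_k\in[1/B,1]$. It also specifies the state at time $-T$, which contains no transcripts or proteins. The sets $\mathrm{pa}(k)$ and the saturation levels are common to all types and times.

Before time $-1$ the rates may vary with time in any measurable way within the bounds. On $[-1,0]$ they are constant. We also allow types for which the process is stationary.

The cell is sampled at time $0$. Given its type and state, the measured counts are independent, with

$$Y_k\sim\mathrm{Binomial}(X_k(0),q_k).$$

The data are the vectors $(Y_1,\dots,Y_m)$ of $n$ independent cells. Zeros arise both from promoters in weakly active states and from failed capture.

3.3. *Regulatory graphs.* The graph has an edge $j\to i$ when $j\in\mathrm{pa}(i)$. Promoter switching changes the transcription rate of gene $i$ at expected speed

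$$D_i(\xi)=\sum_{g'}c_i(g_i,g';z,p_{\mathrm{pa}(i)})\left\{r_i(g',z)-r_i(g_i,z)\right\}.$$

Let $\nabla_jF$ be the change in a function $F(\xi)$ when one protein of gene $j$ is added. The edge $j\to i$ is *activating* if $\nabla_jD_i\ge0$ for all states and types, and *repressing* if $\nabla_jD_i\le0$. In either case we call it *signed*.

For a level $M$, the direct effect of the $M$th transcript of gene $j$ is

$$\Delta_{ij}=I_{\{X_j=M-1\}}\left\{h_j(M)-h_j(M-1)\right\}\nabla_jD_i, \tag{2}$$

evaluated at the sampling time. The *strength* of a signed edge is $|E\Delta_{ij}|$ with $M=M_j$.

No cancellation between paths enters this definition. For example, let $h_j(M_j)>h_j(M_j-1)$, and let gene $i$ have a two-state promoter with distinct transcription rates and positive switching rates. A signed edge $j\to i$ then has positive strength whenever one of the switching rates is strictly monotone in $p_j$.

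**4. Edge estimation via generating functions.**

4.1. *Related work.* Directed acyclic models for count or zero-inflated data are identifiable under various assumptions when there are no hidden confounders [Park and Raskutti, 2015, Choi et al., 2020, Yu et al., 2023, Gao et al., 2026]. Xiang et al. [2024] use generating functions to orient edges in a static Poisson branching model.

For dynamics seen in cross-section, Weinreb et al. [2018] describe general sources of non-identifiability. Dettling et al. [2023] and Schwank and Drton [2026] identify the drift of a fully observed stationary diffusion whose graph is known. Other results rely on perturbations [Meng and Wang, 2026, Zhang and Li, 2026]. The closest in aim is Joly-Smith et al. [2025], who detect causal influence from snapshots of a partly observed network. Their test needs an engineered reporter gene, and it responds to indirect as well as direct influence.

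We borrow several ideas. Poisson representations of master equations go back to Gardiner and Chaturvedi [1977]. Eckles et al. [2020] use noise of known form to remove latent confounding at a treatment threshold. Factorial bounds on iterated local generators, as in Lemma 2, are familiar from spin systems [Robinson, 1968]. The lower bound matches moments of Poisson mixtures, as in Wu and Yang [2016].

4.2. *Generating functions identify direct effects.*

THEOREM 1. *Let the measured gene $j$ saturate at level $M\le B$.*

*(a) If $j\notin\mathrm{pa}(j)$, then for every measured $i\ne j$ the limit (1) exists, and*

$$\theta_{ij}=E\left[q_i\,q_j^{M-4}\,r_j^{-3}\,\Delta_{ij}\right]. \tag{3}$$

*(b) If the promoter of $j$ has two states, then whether or not $j\in\mathrm{pa}(j)$,*

$$\lim_{y\to\infty}(-1)^{M+1}y^{3-M}E\left[(1-y)^{Y_j}\right]=E\left[\frac{q_j^{M-3}\Delta_{jj}}{r_j^2\,r_j'}\right].$$

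*Here $r_j$ is the transcription rate at the sampling time, and $r_j'$ is the rate in the other promoter state.*

The weight in (3) is at least $b_0=B^{-B}$. Hence $\theta_{ij}=0$ when there is no edge $j\to i$. For a signed edge of strength $\alpha$, the number $\theta_{ij}$ has the sign of the edge and $|\theta_{ij}|\ge b_0\alpha$. A path through a hidden gene is not mistaken for an edge, and both edges of a two-cycle are found. Part (b) shows that signed self-regulation, which part (a) excludes, is visible in the marginal law of $Y_j$.

The saturation assumption cannot simply be dropped.

PROPOSITION 1. *There are three two-gene models with $h_k(x)=x$ and perfect capture that have the same law of $(Y_1,Y_2)$. The first has no edges. The only edge of the second is a repressing edge $1\to2$ with $E\nabla_1D_2<0$. The third is the second with the genes exchanged.*

4.3. *Computation.* We estimate the limit in (1) by polynomial extrapolation in $1/y$. Let $\alpha\le1/16$ be a lower bound on the edge strengths, and let $\kappa$ be a sufficiently large constant depending only on $B$. Set

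$$\ell=\left\lceil\log\frac4{b_0\alpha}\right\rceil,\qquad R=\kappa\ell,\qquad y_a=\frac{2\ell R}{\ell+a},\quad a=0,\dots,\ell.$$

Let $\omega_a$ be the coefficient of $\zeta^3$ in the $a$th Lagrange basis polynomial for the nodes $\zeta_a=1/y_a$. Define

$$w_M(x)=(-1)^MI_{\{x\le\kappa^2\ell\}}\sum_{a=0}^{\ell}\omega_a\,y_a^{1-M}(1-y_a)^x. \tag{4}$$

> **Data:** Counts of $m$ genes in $n$ cells; a set $\mathcal J$ of admissible genes.
> **Working parameters:** For $j\in\mathcal J$, the set $\mathcal M_j=\{M_j\}$ if the level is known, and $\mathcal M_j=\{1,\dots,B\}$ otherwise.
> **Result:** Signed edges from $\mathcal J$ to the measured genes.
>
> For each $j\in\mathcal J$:
> 1. For $M\in\mathcal M_j$ and $i\ne j$, let $\hat\theta_{ij}^{M}$ be the sample mean of $Y_i\,w_M(Y_j)$.
> 2. Take the largest $M\in\mathcal M_j$ with $\max_i|\hat\theta_{ij}^M|>b_0\alpha/2$. If there is none, report no edge from $j$.
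> 3. For this $M$, report $j\to i$, with the sign of $\hat\theta^M_{ij}$, whenever $|\hat\theta_{ij}^M|>b_0\alpha/2$.
>
> **Algorithm 1:** Target selection

Once $w_M$ has been tabulated, the algorithm consists of at most $B$ matrix products and takes $O(Bm^2n)$ arithmetic operations.

4.4. *The number of cells.*

THEOREM 2. *Suppose that every edge from $\mathcal J$ to a measured gene is signed and has strength at least $\alpha$. Suppose also that each $j\in\mathcal J$ has a known level, or a measured target, or no targets at all. There is a constant $C$, depending only on $B$, such that if*

$$n\ge(1/\alpha)^{C\log\log(1/\alpha)}\log(m/\varepsilon),$$

*then with probability at least $1-\varepsilon$ Algorithm 1 returns exactly these edges and their signs.*

*The conclusion still holds if saturation is weakened to $h_j(x)-h_j(M_j)\le\alpha^C$ for $x\ge M_j$.*

When $\mathcal J$ contains all measured genes, this recovers the whole directed graph on them. The dependence on $\alpha$ is slightly worse than polynomial, and that is unavoidable.

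THEOREM 3. *There are universal constants $c,\alpha_0>0$ with the following property. Let $\alpha\le\alpha_0$, $m\ge10$ and*

$$n\le(1/\alpha)^{c\log\log(1/\alpha)}\log m.$$

*Then every estimator of the graph fails with probability at least $1/2$ in some model with $B=4$. The model can be taken to have no hidden genes, perfect capture, all genes admissible at level one, and only disjoint activating edges of strength at least $\alpha$.*

**5. Discussion.** The Hurdle model treats the step from off to on as a source of statistical dependence. Our results show that the step into saturation carries causal information, and that this information survives confounding, feedback and incomplete capture.

Additional technical zeros can usually be accommodated. Cells with $q_j=0$ add a constant to $\Phi_{ij}$, and hence a multiple of $y^{1-M}$ to the expansion (10) below. The extrapolation removes this term unless $M=4$.

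The assumptions restrict the scope of the results in three ways. First, the signal comes from cells just below saturation, so it is weak for a regulator that is rarely there. Second, basal transcription is needed, because Poisson means that accumulate at zero can also produce power-law decay. Third, we detect self-regulation but do not recover the targets of a self-regulating gene.

The constants in our proofs are large, and we do not claim that Algorithm 1 is practical at present sample sizes. The lower bound is driven by unrestricted heterogeneity between cells. It would be useful to know which restrictions on that heterogeneity restore a polynomial rate.

**6. Supplementary material.** Throughout, $C$ and $c$ are positive constants that depend only on $B$ and may change from line to line. In Sections 6.1–6.3 we condition on the cell type.

We may assume that $T$ is finite. Every closed class of states contains a state without molecules, so a stationary law is a limit, as $T\to\infty$, of laws started from such states. Our bounds are uniform in $T$, and they pass to the limit by uniform integrability.

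6.1. *The surplus is Poisson.* We construct the process from independent Poisson processes. Candidate transcripts of gene $k$ arrive at rate $B$. Each carries a uniform mark in $[0,B]$ and a death time generated with hazard $\gamma_k$. A candidate is accepted if its mark is below the current value of $r_k$.

Proteins come from a unit-rate Poisson process on $[-T,0]\times[0,\infty)$, whose points also carry death times. A point is accepted if its height is below $h_k(X_k)$. Further Poisson clocks drive the switches.

Let $\bar X_k(t)$ count the living candidates. Let $\bar P_k(t)$ count the proteins that would be alive under the translation rate $B(1+\bar X_k)$. The pairs $(\bar X_k,\bar P_k)$ are independent across genes and dominate $(X_k,P_k)$. The variable $\bar X_k(t)$ is Poisson with mean at most $B^2$.

Given the candidates, $\bar P_k(t)$ is Poisson. Its mean is at most $B^2$ plus a sum over candidates, in which each term is at most $B^2$ and the total has expectation at most $B^4$. By Campbell's formula, $\bar X_k(t)+\bar P_k(t)$ has all exponential moments, uniformly in $t$ and $T$. In particular,

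$$E\,2^{\bar X_k(t)+\bar P_k(t)}\le C. \tag{5}$$

LEMMA 1. *Let gene $j$ saturate at level $M$, and let $H(\xi)$ not depend on $x_j$. For $y\ge0$,*

$$\left|E\left[H(\xi(-1))(1-y)^{X_j(-1)}\right]\right|\le(1+y)^M\,E|H(\xi(-1))|.$$

Proof: Call a candidate transcript of $j$ *lasting* if it is alive at time $-1$. The lasting candidates form a Poisson process that is independent of all other randomness. Let $\sigma$ be the time at which the $M$th lasting candidate is accepted, with $\sigma=-1$ if this never happens. Let $A\le M$ be the number accepted up to and including $\sigma$.

If $\sigma<-1$, then $X_j\ge M$ throughout $[\sigma,-1]$. Lasting candidates born after $\sigma$ therefore affect no coordinate other than $x_j$ up to time $-1$.

Condition on the lasting candidates up to $\sigma$ and on all other randomness. This fixes $A$, $H(\xi(-1))$ and the path of $r_j$ up to time $-1$. By the strong Markov property of the Poisson process, $X_j(-1)-A$ is conditionally Poisson, with some mean $\Lambda\ge0$. The expectation in the lemma thus equals $E[H(1-y)^Ae^{-y\Lambda}]$. ∎

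6.2. *Comparison with a clamped regulator.* Let $j$ saturate at level $M$, and abbreviate $r=r_j$, $\gamma=\gamma_j$, $h=h_j$ and $\nabla=\nabla_j$. Let $f(\xi)$ be either $x_i$, with $i\ne j$, or the constant $1$. Put

$$\phi(y)=E\left[f(\xi(0))(1-y)^{X_j(0)}\right],\qquad y\ge1.$$

Let $L$ be the generator on $[-1,0]$. Let $\bar L$ be the generator in which $h$ is replaced by the constant $h(M)$, and write $\bar E_\xi$ for expectation under $\bar L$ started from $\xi$. Then

$$L-\bar L=\{h(x_j)-h(M)\}\nabla,$$

which vanishes for $x_j\ge M$.

Under $\bar L$ the count $x_j$ influences nothing. Given the other coordinates, it is a binomial number of survivors plus an independent Poisson number of new transcripts. Therefore

$$V_t(\xi):=\bar E_\xi\left[f(\xi(t))(1-y)^{X_j(t)}\right]=(1-ye^{-\gamma t})^{x_j}\,U(t,yt;\xi),$$

where

$$U(t,s;\xi)=\bar E_\xi\left[f(\xi(t))\exp\left\{-s\int_0^1r(\xi(tv))\,e^{-\gamma t(1-v)}dv\right\}\right].$$

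The function $U$ does not depend on $x_j$. Since $r\ge1/B$,

$$0\le U(t,s;\xi)\le\{f(\xi)+B\}e^{-cs},\qquad 0\le t\le1,\ s\ge0. \tag{6}$$

By Dynkin's formula, the derivative of $E\,V_t(\xi(-t))$ in $t$ is $-E[(L-\bar L)V_t(\xi(-t))]$. The exponential moments of Section 6.1 justify this. At $t=0$ the expectation is $\phi(y)$. At $t=1$ its absolute value is at most $Cy^Me^{-cy}$, by Lemma 1 and (6). Hence

$$\phi(y)=\sum_{l<M}\{h(l)-h(M)\}\int_0^1(1-ye^{-\gamma t})^l\,H_l(t,yt)\,dt+O(y^Me^{-cy}), \tag{7}$$

where

$$H_l(t,s)=E\left[I_{\{X_j(-t)=l\}}\nabla U(t,s;\xi(-t))\right],\qquad |H_l(t,s)|\le Ce^{-cs}.$$

6.3. *Analyticity in time.* We next show that $H_l$ is analytic in $t$ on a disk whose radius does not depend on the number of genes.

Let $S_k=x_k+p_k$. For a multi-index $\nu$ put

$$W_\nu(\xi)=\prod_k\binom{S_k+\nu_k}{\nu_k}.$$

A complex function $F$ is an *atom of size* $d$ if there is a $\nu$, with $|\nu|\le d$ and $\nu_j\ge1$, such that $|F|\le W_\nu$ and $F$ depends only on $z$ and the genes with $\nu_k\ge1$. Let $\|F\|_d$ be the infimum of $\sum|\beta_a|$ over finite representations $F=\sum\beta_aF_a$ by atoms of size $d$. Note that $\|f\|_2\le1$.

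LEMMA 2. *(i) $E|F(\xi(t))|\le C^d\|F\|_d$ for $t\in[-1,0]$.*

*(ii) If $\mathcal A$ is one of $L$, $\bar L$ and $\nabla$, then $\|\mathcal AF\|_{d+B+1}\le Cd\,\|F\|_d$.*

*(iii) If $\varphi$ depends only on $z$ and gene $j$, then $\|\varphi F\|_d\le\sup|\varphi|\,\|F\|_d$.*

Proof: It suffices to treat atoms. Part (iii) is immediate. Part (i) follows from (5), independence, and the bound $W_\nu\le2^{|\nu|}\prod_{k:\nu_k\ge1}2^{S_k}$.

For (ii), let $L_k$ be the part of $L$ that changes gene $k$. If $\nu_k=0$, then $L_kF=0$. Otherwise, the jumps of gene $k$ have total rate at most $C(1+S_k)$, and each raises $S_k$ by at most one. The identity

$$(1+S)\binom{S+1+\nu}{\nu}=(\nu+1)\binom{S+\nu+1}{\nu+1}$$

gives $|L_kF|\le C(\nu_k+1)W_{\nu+e_k}$.

The function $L_kF$ may also depend on the at most $B$ regulators of $k$. Raising $\nu$ by one at each of them only increases the weight. Summing over $k$ with $\nu_k\ge1$ gives the factor $Cd$, and jumps of the environment add at most $2B$. The same argument applies to $\bar L$ and $\nabla$. ∎

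LEMMA 3. *There is a $\rho\in(0,1/2)$, depending only on $B$, with the following property. For every $s\ge0$, the function $H_l(\cdot,s)$ on $[0,\rho]$ extends holomorphically to a neighborhood of $\{|t|\le2\rho\}$, where $|H_l(t,s)|\le Ce^{-cs}$.*

*If $f=x_i$ and $j\notin\mathrm{pa}(j)$, then*

$$H_l(t,s)=\frac{t^2}2E\left[I_{\{X_j=l\}}e^{-sr}\nabla D_i\right]+O(t^3). \tag{8}$$

*If $f=1$ and the promoter of $j$ has two states, with $c_j$ the rate of leaving the current one, then*

$$H_l(t,s)=t\,E\left[I_{\{X_j=l\}}\nabla c_j\int_0^1e^{-srv}\left\{e^{-sr'(1-v)}-e^{-sr(1-v)}\right\}dv\right]+O(t^2). \tag{9}$$

*Both expectations are taken at time $0$.*

Proof: *Forward expansion.* Let $K_{v,v'}$ denote multiplication by

$$\exp\left\{-s\,r\int_v^{v'}e^{-\gamma t(1-u)}du\right\},$$

which is a function of $(z,g_j)$. For complex $|t|\le1/(4B)$ the integrand has real part at least $1/2$, so $|K_{v,v'}|\le e^{-s(v'-v)/(2B)}$.

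For real $t\ge0$, let

$$\mathcal T_vF(\xi)=\bar E_\xi\left[F(\xi(tv))\exp\left\{-s\int_0^vr(\xi(tu))e^{-\gamma t(1-u)}du\right\}\right].$$

Differentiating $\mathcal T_vK_{v,v'}F$ in $v$ gives

$$\mathcal T_{v'}=K_{0,v'}+t\int_0^{v'}\mathcal T_v\,\bar L\,K_{v,v'}\,dv.$$

Since $U=\mathcal T_1f$, iteration yields

$$U=\sum_{a\ge0}t^a\int_{0<v_1<\dots<v_a<1}K_{0,v_1}\bar LK_{v_1,v_2}\cdots\bar LK_{v_a,1}f\;dv.$$

To justify this, apply Lemma 2(ii) and (iii). The $a$th integrand has size at most $2+a(B+1)$ and norm at most $C^aa!\,e^{-cs}$, while the simplex has volume $1/a!$. The remainder after $a$ steps has the same form, with $\mathcal T_{v_1}$ in place of $K_{0,v_1}$. At a fixed state it is bounded by a constant times

$$(Ct)^a\sup_{u\le1}\bar E_\xi\,2^{\sum_kS_k(u)}.$$

The supremum is finite, so the remainder tends to zero for $t<1/C$.

*Backward expansion.* Put

$$F_{a,v}=I_{\{x_j=l\}}\nabla K_{0,v_1}\bar L\cdots\bar LK_{v_a,1}f.$$

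By Lemma 2, for $u\in[-1,0]$ and complex $|t|\le1/(4B)$,

$$E\left|L^bF_{a,v}(\xi(u))\right|\le C^{a+b+1}(a+b+1)!\,e^{-cs}.$$

The $b$th derivative of $u\mapsto EF(\xi(u))$ is $E\,L^bF(\xi(u))$. Taylor's theorem therefore gives, for small real $t\ge0$,

$$H_l(t,s)=\sum_{a,b\ge0}\frac{t^a(-t)^b}{b!}\int E\left[L^bF_{a,v}(\xi(0))\right]dv.$$

Each term is holomorphic in $t$. Also $(a+b+1)!/(a!\,b!)\le(a+b+1)2^{a+b}$. The series thus converges on a disk of radius depending only on $B$, and is bounded there by $Ce^{-cs}$.

*Leading terms.* Let $f=x_i$ and $j\notin\mathrm{pa}(j)$. The function $K_{0,1}x_i$ does not involve $p_j$. Neither does

$$G_{v,v'}:=K_{v,v'}\bar L(K_{v',1}x_i)=K_{v,v'}\left\{x_i\,\bar L(K_{v',1}1)+K_{v',1}(r_i-\gamma_ix_i)\right\},$$

which depends only on $z$, $g_j$, $g_i$, $x_i$ and $p_{\mathrm{pa}(j)}$. So the terms with $a=0$ and $a=1$ vanish.

Among these coordinates, only $g_i$ can have jump rates that depend on $p_j$. Moreover, $G_{v,v'}$ depends on $g_i$ only through $r_i$. Hence

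$$F_{2,v}=I_{\{x_j=l\}}K_{0,v_1}\nabla\bar LG_{v_1,v_2}=I_{\{x_j=l\}}K_{0,1}\nabla D_i.$$

The simplex has volume $1/2$, and $K_{0,1}=e^{-sr}$ at $t=0$. This proves (8).

For $f=1$ the term with $a=0$ again vanishes. In the term with $a=1$, only the switching rate of $g_j$ can depend on $p_j$, which gives (9). ∎

6.4. *The generating function has an asymptotic expansion.* Theorem 1(a) is the case $\eta=0$, $\ell=3$ of the next result.

PROPOSITION 2. *Let $i\ne j$ be measured, $j\notin\mathrm{pa}(j)$ and $1\le M\le B$. Suppose that $h_j(x)-h_j(M)\le\eta$ for $x\ge M$, for all types and times. Define $\theta_{ij}$ by (2) and (3). There are numbers $A_k$ such that, for all $\ell\ge3$ and $y\ge B$,*

$$\left|(-1)^My^{1-M}\Phi_{ij}(y)-\frac{\theta_{ij}}{y^3}-\sum_{k=4}^{\ell}\frac{A_k}{y^k}\right|\le\left(\frac{C\ell}y\right)^{\ell+1}+\eta e^{Cy}. \tag{10}$$

Proof: First let $\eta=0$ and fix the type. Put $\zeta=1/y$ and substitute $t=s\zeta$ in (7). This gives

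$$y^{1-M}\phi(y)=\zeta\int_0^\infty\Psi(\zeta,s)\,ds+O(ye^{-cy}),$$

where $\Psi=0$ for $s\zeta>1$, and otherwise

$$\Psi(\zeta,s)=\sum_{l<M}\{h(l)-h(M)\}\,\zeta^{M-1-l}(\zeta-e^{-\gamma s\zeta})^l\,H_l(s\zeta,s).$$

We have $|\Psi|\le Ce^{-cs}$ for $0<\zeta\le1$. By Lemma 3, the restriction of $\Psi(\cdot,s)$ to $[0,\rho/(1+s)]$ extends holomorphically to $|\zeta|\le2\rho/(1+s)$, with the same bound. Its Taylor coefficients thus satisfy

$$|\psi_k(s)|\le Ce^{-cs}\left(\frac{1+s}{2\rho}\right)^k.$$

It follows that, for every $\zeta\in(0,1]$,

$$\left|\Psi(\zeta,s)-\sum_{k<\ell}\psi_k(s)\zeta^k\right|\le Ce^{-cs}\left(\frac{(1+s)\zeta}\rho\right)^\ell.$$

When $(1+s)\zeta\le\rho$, this is the tail of a geometric series. Otherwise, bound the terms on the left separately.

Now $\int_0^\infty e^{-cs}(1+s)^\ell ds\le C^{\ell+1}\ell!$, and $ye^{-cy}\le(C\ell/y)^{\ell+1}$. Therefore

$$\left|y^{1-M}\phi(y)-\sum_{k<\ell}y^{-k-1}\int_0^\infty\psi_k(s)\,ds\right|\le\left(\frac{C\ell}y\right)^{\ell+1},\qquad y\ge1. \tag{11}$$

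So far we have not used $j\notin\mathrm{pa}(j)$, and $f$ may be $x_i$ or $1$.

Take $f=x_i$. By (8), $\psi_0=\psi_1=0$, and only $l=M-1$ contributes to

$$\psi_2(s)=(-1)^M\frac{s^2}2E\left[e^{-sr}\Delta_{ij}\right].$$

Its integral is $(-1)^ME[r^{-3}\Delta_{ij}]$.

Binomial capture gives

$$E\left[Y_i(1-y)^{Y_j}\mid\text{type}\right]=q_i\,\phi(q_jy).$$

Apply (11) at $q_jy\ge1$ and average over types. This proves (10) for $\eta=0$.

For $\eta>0$, build a second process from the same Poisson points. From the time $\sigma$ of Lemma 1 onward, let it use $h_j(\min(x,M))$ in place of $h_j(x)$. The proof of Lemma 1 applies to this process, because it uses saturation only after $\sigma$. On $[-1,0]$ the process is Markov and gene $j$ saturates exactly. So it satisfies (10) with $\eta=0$.

Let $\tau$ be one plus the sum of the ages, at time $-1$, of all lasting candidates. Then $\sigma\ge-\tau$. The two processes agree unless a protein point of gene $j$ falls in $[-\tau,0]$ with height between $h_j(M)$ and $h_j(M)+\eta$. Given all candidate transcripts, this has probability at most $\eta\tau$.

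Since $E\tau\le C$, the two values of $\theta_{ij}$ differ by at most $C\eta$. The two values of $\Phi_{ij}(y)$ differ by at most

$$2\eta\,E\left[\tau\bar X_i(0)(1+y)^{\bar X_j(0)}\right]\le C\eta(1+y)e^{B^2y}.$$

The last step is the Mecke formula: adding one candidate multiplies $(1+y)^{\bar X_j(0)}$ by at most $1+y$. Both errors are absorbed by $\eta e^{Cy}$. ∎

For Theorem 1(b), use (11) with $f=1$. By (9), $\psi_0=0$. The substitution $(s_1,s_2)=(sv,s(1-v))$ gives

$$\int_0^\infty s\int_0^1e^{-srv}\left\{e^{-sr'(1-v)}-e^{-sr(1-v)}\right\}dv\,ds=-\frac{r'-r}{r^2r'}.$$

Since $(r'-r)\nabla c_j=\nabla D_j$, we obtain $\int\psi_1=(-1)^{M+1}E[\Delta_{jj}/(r^2r')]$. Replacing $y$ by $q_jy$ and averaging over types completes the proof. ∎

6.5. *Proof of Theorem 2.* The nodes $\zeta_a$ lie in $[1/(2R),1/R]$ and have spacing $1/(2\ell R)$. On the circle $|\zeta|=1/R$, the $a$th Lagrange polynomial is therefore bounded by $(4\ell)^\ell/\{a!(\ell-a)!\}$. Cauchy's estimate gives

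$$\Omega:=\sum_a|\omega_a|\le R^3(8e)^\ell.$$

Fix $j\in\mathcal J$, a measured $i\ne j$ and a level $M$ with $M_j\le M\le B$. Write $\theta_{ij}^M$ for (3) at this level. Let $\eta$ be the tolerance in the saturation of $j$, so that Proposition 2 applies. We bound three errors.

*Extrapolation.* The weights $\omega_a$ extract the coefficient of $\zeta^3$ from any polynomial of degree at most $\ell$. Without the indicator in (4), the bias of $\hat\theta^M_{ij}$ would thus be at most

$$\Omega\,(C/\kappa)^{\ell+1}+\Omega\,\eta e^{2CR}.$$

Since $\ell\ge4$, the first term is at most $e^{-\ell}/4$ when $\kappa$ is large.

*Truncation.* The counts are dominated by independent Poisson variables with mean $B^2$. Also $\sum_{x>J}u^x/x!\le e^{-J}e^{eu}$ for $u\ge0$. Inserting the indicator therefore changes the expectation by at most

$$\Omega\,E\left[Y_i(2R)^{Y_j}I_{\{Y_j>\kappa^2\ell\}}\right]\le\Omega B^2\exp\left(-\kappa^2\ell+2eB^2\kappa\ell\right).$$

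This is also at most $e^{-\ell}/4$ when $\kappa$ is large. We now fix $\kappa$.

*Sampling.* We have $|w_M|\le\Omega(2R)^{\kappa^2\ell}\le e^{C\ell\log\ell}$. Hence $Y_iw_M(Y_j)$ has sub-exponential norm at most $e^{C\ell\log\ell}$. By Bernstein's inequality and a union bound, if

$$n\ge e^{C\ell\log\ell}\log(m/\varepsilon),$$

then with probability at least $1-\varepsilon$ all of the at most $Bm^2$ sample means are within $e^{-\ell}/2$ of their expectations. As $\ell\le C\log(1/\alpha)$, this is the stated sample size.

We have $e^{-\ell}\le b_0\alpha/4$. For $M>M_j$, definition (2) gives $|\theta^M_{ij}|\le C\eta$. If $\eta$ is at most a sufficiently high power of $\alpha$, then $\Omega\eta e^{2CR}+C\eta\le b_0\alpha/8$. On the event above, it follows that

$$|\hat\theta^M_{ij}|\le\tfrac38b_0\alpha\quad(M>M_j),\qquad|\hat\theta^{M_j}_{ij}-\theta^{M_j}_{ij}|\le\tfrac38b_0\alpha.$$

No level above $M_j$ is selected. At level $M_j$, exactly the true edges exceed the threshold, and they have the correct signs. This settles the cases in which $M_j$ is known or $j$ has a measured target.

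If $j$ has no targets, replacing $h_j$ by zero does not change the law of the data. The same bounds then hold at every level with $\theta_{ij}^M=0$, and no edge is reported. ∎

6.6. *Proof of Theorem 3.* We first construct two nearly indistinguishable models for one pair $(j,i)$.

*The pair.* Take $T=1$, unit degradation rates, $h_k(x)=I_{\{x\ge1\}}$ and no environment. The type is $(\lambda,\mu)\in[1,2]^2$. Gene $j$ is transcribed at rate $\mu$. Gene $i$ is transcribed at rate $\lambda(1+g_i)$, where $g_i\in\{0,1\}$ starts at $0$. Its promoter switches off at rate $1$ and on at rate $1+\beta p_j/(1+p_j)$, with $0\le\beta\le1$.

Let $P_\beta$ be the law of $(X_i,X_j)$ when the type is uniform. With probability at least $e^{-3}$, gene $j$ is never transcribed and $g_i$ never switches. On that event $\Delta_{ij}\ge\beta/2$. So $\beta=2e^3\alpha$ gives an activating edge of strength at least $\alpha$.

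*Factorial moments.* Given the type, the promoter path and the history of gene $j$, the count $X_i$ is Poisson with mean $\lambda\Xi$, where

$$\Xi=\int_{-1}^0\{1+g_i(t)\}e^t\,dt\in[\chi,2\chi],\qquad\chi=1-e^{-1}>\tfrac12.$$

Given the type, $X_j$ is Poisson with mean $\chi\mu$. The factorial moments $\mathfrak m_{kl}(\beta)=E[(X_i)_k(X_j)_l]$ thus lie in $[0,4^k2^l]$, for any distribution of types.

Given the history of $j$, the promoter paths under $\beta$ and under $0$ can be coupled to agree with probability at least $1-\beta$. For uniform types this gives

$$|\mathfrak m_{kl}(\beta)-\mathfrak m_{kl}(0)|\le\beta\,4^k2^l.$$

Without the edge, $\Xi$ is independent of the type. A type density $\pi$ then gives the factorial moments $\chi^lE_0[\Xi^k]\int\lambda^k\mu^l\pi$.

*Matching by confounding.* Define a linear functional on polynomials by

$$\mathcal L(\lambda^k\mu^l)=\frac{\mathfrak m_{kl}(\beta)-\mathfrak m_{kl}(0)}{\chi^lE_0[\Xi^k]}.$$

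Then $\mathcal L(1)=0$ and $|\mathcal L(\lambda^k\mu^l)|\le\beta\,8^k4^l$.

Let $\varphi_k$ be the orthonormal Legendre polynomials on $[1,2]$. By their three-term recurrence, the absolute values of the coefficients of $\varphi_k$ sum to at most $C^k$. For $d\ge1$, the polynomial

$$Q(\lambda,\mu)=\sum_{k,l\le d}\mathcal L(\varphi_k\otimes\varphi_l)\,\varphi_k(\lambda)\varphi_l(\mu)$$

satisfies $\int\lambda^k\mu^lQ=\mathcal L(\lambda^k\mu^l)$ for $k,l\le d$. It also satisfies $|Q|\le\beta C_1^d$ on $[1,2]^2$, for a universal constant $C_1>1$.

Take $d=\lfloor\log(1/\beta)/\log C_1\rfloor$. Then $1+Q$ is a probability density. Let $P'$ be the law of the counts with no edge and this type density. The factorial moments of $P'$ and $P_\beta$ agree for $k,l\le d$.

Both laws satisfy the inversion formula

$$P(x,x')=\sum_{k,l}(-1)^{k-x+l-x'}\binom kx\binom l{x'}\frac{\mathfrak m_{kl}}{k!\,l!}.$$

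Their total variation distance $\upsilon$ therefore obeys

$$\upsilon\le\sum_{\max(k,l)>d}\frac{8^k4^l}{k!\,l!}\le\frac{C^d}{d!}\le\frac14\,\alpha^{c\log\log(1/\alpha)}$$

for small $\alpha$.

*Many pairs.* Form $\lfloor m/2\rfloor$ independent pairs, and leave any remaining gene isolated. Assign $P_\beta$ or $P'$ to each pair by a fair coin.

For $n\le(\log m)/(4\upsilon)$, the two $n$-sample laws of a pair have overlap at least $(1-\upsilon)^n\ge e^{-2\upsilon n}\ge m^{-1/2}$. The Bayes rule thus errs on each pair with probability at least $1/(2\sqrt m)$. The posterior factorizes over pairs, so the average probability that any estimator is correct on all of them is at most

$$\left(1-\frac1{2\sqrt m}\right)^{\lfloor m/2\rfloor}\le\frac12,\qquad m\ge10.\qquad∎$$

6.7. *Proof of Proposition 1.* Use the pair of Section 6.6 with uniform types, $j=1$ and $i=2$, and make two changes. Translation is linear, $h_k(x)=x$. The promoter of $i$ switches on at rate $I_{\{p_j=0\}}$ and never switches off. This is a repressing edge with $E\nabla_jD_i<0$.

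Generate attempts to switch by a unit-rate Poisson process on $[-1,0]$, and condition on their times $t_1<\dots<t_A$. For a set $\mathcal S$ of these times, let $\mathcal E_{\mathcal S}$ be the event that no protein of $j$ is present at any time in $\mathcal S$.

There are $A+1$ possible promoter paths. By inclusion–exclusion, the indicator of each is a signed sum of indicators of events $\mathcal E_{\mathcal S}$. There are fewer than $2^{A+1}$ terms in total.

Because translation is linear, the transcripts of $j$, marked by their lifetimes and their proteins, form a Poisson process. The event $\mathcal E_{\mathcal S}$ says that this process has no point in a certain set. Conditionally on $\mathcal E_{\mathcal S}$, the count $X_j$ is therefore Poisson with mean $\mu\chi_{\mathcal S}$, where $\chi_{\mathcal S}$ does not depend on the type. Transcripts that are never translated lie outside the excluded set, so

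$$\chi/2\le\int_0^1e^{-2t}dt\le\chi_{\mathcal S}\le\chi.$$

The law of $(X_i,X_j)$ is thus a signed mixture of products of Poisson laws with means $(\lambda\Xi,\mu\chi_{\mathcal S})$. Integrate over the uniform type and then over the attempts, using $E\,2^{A+1}=2e$. The mixing measure has a bounded signed density $\pi$, of total mass one, on the square $[\chi/2,4\chi]^2$.

Let $\pi_0$ be the uniform density on this square. For small $\varepsilon>0$, the function $(\pi_0-\varepsilon\pi)/(1-\varepsilon)$ is a probability density. Any probability density on the square is the mixing density of a population of unregulated cells with constant transcription rates in $[1/2,4]$.

Now take a fraction $\varepsilon$ of regulated cells and a fraction $1-\varepsilon$ of unregulated cells with the density just constructed. The resulting mixing density is $\pi_0$, which is also that of a model with no edge. Since $\pi_0$ is symmetric, exchanging the genes gives the third model. ∎
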